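\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Regular Closedness of the Spectrum for Non-Normal Random Jacobi Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
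We study tridiagonal operators on $\ell^2(\Z)$ with i.i.d.\ complex entries and non-vanishing off-diagonals. We prove that the almost sure spectrum is the closure of its interior whenever the operator is not normal. We also prove that the limiting eigenvalue distribution of the finite sections either lies on a line or has a support which is the closure of its interior, and we give an explicit test for deciding between the two. Both results apply to discrete laws, such as a potential with two values, at every strength of the disorder. The main tool is a criterion, involving three finite products of transfer matrices, which places an open set on one side of a periodic band inside the spectrum.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $(a_n,b_n,c_n)$, $n\in\Z$, be i.i.d.\ random vectors in $\C^*\times\C\times\C^*$, and let $\A$ be the support of their law in this space. The associated \emph{random Jacobi operator} is
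$$
(Hu)_n=a_{n-1}u_{n-1}+b_nu_n+c_nu_{n+1}.
$$
Thus $b_n$ is the potential at the site $n$, and $a_n,c_n$ are the two hopping amplitudes between $n$ and $n+1$. These three entries may depend on each other. We write $J_n$ for the restriction of $H$ to the sites $1,\dots,n$. We always assume that for some $\delta>0$
\begin{equation}\label{eq:moment}
\E\big(|a_0|^{\delta}+|a_0|^{-\delta}+|b_0|^{\delta}+|c_0|^{\delta}+|c_0|^{-\delta}\big)<\infty .
\end{equation}
Whenever $H$ is regarded as an operator on $\ell^2(\Z)$, we also assume that $\A$ is compact.

Two non-random subsets of the plane are attached to this model. The first is the spectrum of $H$.

\begin{definition}
$\Sigma$ is the set of $\lambda\in\C$ such that, for some sequence of coefficients in $\A^\Z$, the equation $Hu=\lambda u$ has a bounded non-zero solution.
\end{definition}

\begin{lemma}\label{lem:sigma}
If $\A$ is compact, the spectrum of $H$ is almost surely $\Sigma$. In particular, $\Sigma$ is closed.
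\end{lemma}
\begin{proof}
Almost surely the limit operators of $H$ are exactly the operators with coefficients in $\A$, and $H$ is one of them \cite{Dav01}. The essential spectrum of a band operator on $\Z$ is the union of the $\ell^\infty$ point spectra of its limit operators, and it contains their spectra \cite{CL08}.
\end{proof}

The second is the support of the limiting eigenvalue distribution.

\begin{lemma}[Goldsheid and Khoruzhenko]\label{lem:GK}
Let $\widetilde J_n$ be the $n\times n$ tridiagonal matrix whose $j$-th \emph{row} is $(a_j,b_j,c_j)$. If $\A$ is not a point, the normalized eigenvalue counting measures of $\widetilde J_n$ almost surely converge weakly to a non-random measure $\widetilde\mu$. If $(b,ac)$ is not constant on $\A$, those of $J_n$ almost surely converge weakly to a non-random measure $\mu$.
\end{lemma}
\begin{proof}
The first claim is \cite[Theorem 1.1]{GK05}. The second is a special case, because $J_n$ has the same characteristic polynomial as the matrix with rows $(1,b_j,a_jc_j)$.
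\end{proof}

There are some evident situations in which these sets are one-dimensional.

\begin{definition}
The law is \emph{collinear} if the line $b+\sqrt{ac}\,\R$ is the same for all $(a,b,c)\in\A$.
\end{definition}

\begin{lemma}\label{lem:degenerate}
\begin{enumerate}
\item If the law is collinear, all the eigenvalues of $J_n$ lie on the common line.
\item Let $\A$ be compact. Then $H$ is almost surely normal in the following two cases, and almost surely not normal otherwise:
\begin{enumerate}
\item[(I)] $b$, $ac$ and $|a|$ are constant on $\A$;
\item[(II)] the law is collinear and $|a|=|c|$ on $\A$.
\end{enumerate}
In case (I) the set $\Sigma$ is an ellipse or a segment. In case (II) it lies on the common line.
\end{enumerate}
\end{lemma}
\begin{proof}
This is a direct computation; see Section \ref{sec:aux}.
\end{proof}

Our subject is the shape of $\Sigma$ and $\supp\mu$ in all the remaining cases. Interest in it goes back to the models of Hatano and Nelson \cite{HN96} and of Feinberg and Zee \cite{FZ99}. Cicuta, Contedini and Molinari \cite{CCM00} pointed out that there was no way to predict whether the eigenvalues of such an ensemble approach a curve, a two-dimensional region or a fractal. We answer this question for the i.i.d.\ tridiagonal matrices $J_n$, and also its counterpart for $H$.

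Interior points of $\Sigma$ are easy to find in two situations. The set $\Sigma$ contains the ellipse $\{b+ce^{i\theta}+ae^{-i\theta}\}$ of every triple in $\A$, so it is two-dimensional when $\A$ is sufficiently rich \cite{GK00,Dav01}. It also contains every point that is inside one of these ellipses and outside another, by an index count (see \cite{CL16}). Neither observation helps when $\A$ is finite and $|a|=|c|$, because the periodic spectra then form a countable family of arcs. Nor does either observation say anything about $\supp\mu$.

The closest earlier results concern the Feinberg--Zee model $a=\pm1$, $b=0$, $c=1$. Chandler-Wilde, Chonchaiya and Lindner showed that its spectrum contains the unit disc \cite{CCL11}, and conjectured that it is the closure of its interior \cite{CCL13}. Chandler-Wilde and Davies \cite{CD12} found interior points for $a=\pm\sigma$. Chandler-Wilde and Hagger \cite{CH17} proved that for $a=\pm1$ the closure of the union of the periodic spectra is the closure of its interior. These proofs use algebraic identities special to the model. We know of no earlier result of this kind for a general finite $\A$, or even for the potential $b=\pm iV$ with arbitrary $V>0$.

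A set is called \emph{regular closed} if it is the closure of its interior. Calegari, Koch and Walker \cite{CKW17} proved this property, off the real axis, for the connectedness locus of pairs of similarities. They did so by means of finite configurations, called traps, that certify interior points. We borrow their word, although our mechanism is different: it is a blender produced by an almost neutral fixed point. That idea is due to Bonatti and D\'iaz \cite{BD08}, and was used in holomorphic dynamics by Dujardin \cite{Duj17} and Taflin \cite{Taf21}. The creation of elliptic products from heteroclinic connections is familiar from the real case \cite{ABY10}. Our treatment of $\mu$ adapts to semigroups an argument of Deroin and Dujardin \cite{DD12} for groups of M\"obius maps.

Section \ref{sec:results} states the results and Section \ref{sec:notation} fixes the notation. Section \ref{sec:traps} develops the traps. In Section \ref{sec:bands} we show that they exist along almost all of every periodic band, and in Section \ref{sec:extend} we pass from the bands to $\mu$ and $\Sigma$. Section \ref{sec:questions} lists some questions, and Section \ref{sec:aux} contains the proofs of the auxiliary lemmas.

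\section{Summary of the Results}\label{sec:results}

We write $X^\circ$ for the interior of a set $X\subseteq\C$. Our first result shows that the two cases in Lemma \ref{lem:degenerate} are the only obstructions for the spectrum.

\begin{restatable}{theorem}{thmspectrum}\label{thm:spectrum}
Let $\A$ be compact. If $H$ is not normal, then $\Sigma=\overline{\Sigma^\circ}$.
\end{restatable}

For the finite matrices, collinearity is the only obstruction. No compactness is needed here.

\begin{restatable}{theorem}{thmdos}\label{thm:dos}
If the law is not collinear, then $\supp\mu=\overline{(\supp\mu)^\circ}$.
\end{restatable}

The same proof covers the matrices with i.i.d.\ rows, in the full generality of \cite{GK05}.

\begin{restatable}{theorem}{thmrows}\label{thm:rows}
Suppose that $\A$ is not a point. If the law is not collinear, then $\supp\widetilde\mu$ is regular closed. If it is collinear with line $L$, then $\supp\widetilde\mu\setminus L\subseteq\overline{(\supp\widetilde\mu)^\circ}$.
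\end{restatable}

Thus none of the three sets can be a nowhere dense fractal spread out in the plane. The hypotheses are immediate to check in the standard examples.

\begin{corollary}
\begin{enumerate}
\item Let $a=c=1$, and let $b$ be bounded with non-constant imaginary part, for instance $b=\pm iV$ with any $V>0$. Then $\Sigma$ and $\supp\mu$ are regular closed.
\item The same holds for $a=\pm\sigma$, $b=0$, $c=1$, with any $\sigma>0$. For $\sigma=1$, the claim about $\Sigma$ is the conjecture from \cite{CCL13} quoted above.
\item In the Hatano--Nelson model $a=e^{-g}$, $c=e^{g}$ with $g\neq0$, the set $\Sigma$ is regular closed for every bounded non-constant potential.
\end{enumerate}
\end{corollary}

All three theorems are deduced from a deterministic statement about periodic bands (Theorem \ref{thm:bands}). They describe supports only: we do not claim that $\mu$ is absolutely continuous.

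\section{Notation and Preliminaries}\label{sec:notation}

\subsection{Words and Bands}

A \emph{letter} is a triple $s=(p,q,b)\in\C^*\times\C^*\times\C$, and an \emph{alphabet} $S$ is any non-empty set of letters. Words are finite and non-empty, and $|w|$ is the length of $w$. We put
$$
M_s(\lambda)=\begin{pmatrix}\lambda-b&-q\\ p&0\end{pmatrix},\qquad
M_{s_1\cdots s_n}=M_{s_1}\cdots M_{s_n}.
$$
Then $\det M_w$ is a non-zero constant and $\tr M_w$ is a monic polynomial in $\lambda$ of degree $|w|$. We also regard a word as the M\"obius map of $\Ch$ given by its matrix.

\begin{definition}
Let $t_w=(\tr M_w)^2/\det M_w$. The \emph{band} of $w$ is $B_w=t_w^{-1}([0,4])$. We write $\PP$ for the closure of the union of the bands of all words over $S$.
\end{definition}

The band is the set of $\lambda$ at which the two eigenvalues of $M_w$ have the same modulus. It contains the zeros of $\tr M_w$. Since $t_w$ is an open map, every neighborhood of a point of $B_w$ contains uncountably many points of $B_w$. For a letter $s$ we define
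$$
L_s=\{\lambda:t_s(\lambda)\in[0,\infty)\}=b+\sqrt{pq}\,\R,\qquad\text{and we put}\quad L=\bigcap_{s\in S}L_s .
$$
The set $L$ is a line, a point or empty. We call $S$ \emph{collinear} if $L$ is a line.

\begin{lemma}\label{lem:fixed}
Two distinct letters have a common fixed point in $\Ch$ for at most two values of $\lambda$.
\end{lemma}
\begin{proof}
The fixed points of $(p,q,b)$ are the $z\in\C^*$ with $\lambda=b+pz+q/z$. For distinct letters, the equation $b+pz+q/z=b'+p'z+q'/z$ has at most two solutions.
\end{proof}

\subsection{Choice of the Alphabet}

For $\widetilde J_n$ we attach to $(a,b,c)\in\A$ the letter $(c,a,b)$. For $J_n$ and $H$ we attach to it the letter $(ac,1,b)$. In both cases $S$ is the support of the resulting random letter, and $S$ is collinear exactly when the law is.

If $s_1,s_2,\dots$ are the random letters, their Lyapunov exponent is
$$
\chi(\lambda)=\lim_{n\to\infty}\frac1n\,\E\log\|M_{s_1\cdots s_n}(\lambda)\| .
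$$
This function is subharmonic and differs by a constant from the exponent used in \cite{GK05}. So \cite[Theorem 1.1]{GK05} identifies the limit in Lemma \ref{lem:GK} as $\frac1{2\pi}\Delta\chi$.

\subsection{Charts}

Let $A$ be a word. A point $\lambda_0\in B_A$ is \emph{regular} if $0<t_A(\lambda_0)<4$ and $t_A'(\lambda_0)\ne0$. All but finitely many points of $B_A$ are regular. In a small disc around a regular point, $M_A$ has distinct holomorphic eigenvalues $\nu_1,\nu_2$ and a holomorphic basis of eigenvectors. The ratio $m=\nu_1/\nu_2$ satisfies $m+2+m^{-1}=t_A$. Hence $m$ is a local coordinate in the $\lambda$-plane, and in this coordinate $B_A$ is the unit circle.

We call these data an \emph{$A$-chart}. In a chart, all matrices and M\"obius maps are written in the basis of eigenvectors. Thus $A$ is the map $z\mapsto mz$. If $w_{ij}$ are the entries of $M_w$, then
$$
w(0)=w_{12}/w_{22},\qquad w^{-1}(\infty)=-w_{22}/w_{21}.
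$$
Exchanging $\nu_1$ and $\nu_2$ gives the \emph{opposite} chart, in which $(m,z)$ is replaced by $(1/m,1/z)$.

\section{Overview of the Method of Spiral Traps}\label{sec:traps}

On the band $B_A$, the map $A$ is a rotation. Just off the band, where $|m|<1$, it moves points along slow spirals from $\infty$ to $0$. Given words $X$ and $Y$, the forward orbit of $X(0)$ spirals inwards and the backward orbit of $Y^{-1}(\infty)$ spirals outwards. If the first point is further from $0$ than the second, the two spirals sweep a common annulus and nearly meet. We will correct the error by infinitely many further excursions through $X$. This gives, for an open set of parameters, an exact meeting. A small change of the parameter then turns it into a point of a new band.

\subsection{Creating New Bands}

We need one elementary fact, which is proved in Section \ref{sec:aux}.

\begin{lemma}\label{lem:exp}
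Let $|m_0|=1$, and let $f\not\equiv0$ be meromorphic in a disc $V$ around $m_0$. For all large $n$, the equation $m^n=f(m)$ has a solution in $V$.
\end{lemma}

\begin{lemma}\label{lem:newbands}
Fix an $A$-chart at $\lambda_0$ and a word $w$.
\begin{enumerate}
\item Neither $w_{11}$ nor $w_{22}$ vanishes identically.
\item If $w(0)=\infty$ at a parameter of the chart with $|m|<1$, then this parameter is in $\PP$.
\item Every neighborhood of $\lambda_0$ meets $B_{A^nw}$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\ge0$ we have
\begin{equation}\label{eq:trace}
\tr M_{A^nw}=\nu_2^n\,(m^nw_{11}+w_{22}).
\end{equation}
Suppose that $w_{22}\equiv0$. Then $\nu_1=\tr M_{Aw}/\tr M_w$ is a rational function, and it satisfies $\nu_1+\det M_A/\nu_1=\tr M_A$. It can have neither zeros nor poles in $\C$, so it is constant. This makes $\tr M_A$ constant, which is false. The same argument applies to $w_{11}$.

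In the second part, $w_{22}$ has an isolated zero at the given parameter, and $m^nw_{11}\to0$ uniformly near it. By the Hurwitz theorem, zeros of \eqref{eq:trace} accumulate there. The third part follows from Lemma \ref{lem:exp} with $f=-w_{22}/w_{11}$.
\end{proof}

\subsection{Traps}

\begin{definition}
A \emph{trap} for an $A$-chart at $\lambda_0$ is a pair of words $X,Y$ such that, at $\lambda_0$,
$$
0<|Y^{-1}(\infty)|<|X(0)|<\infty .
$$
\end{definition}

The next lemma, also proved in Section \ref{sec:aux}, says that a slow spiral cannot miss a fixed disc.

\begin{lemma}\label{lem:spiral}
Suppose that $|m_0|=1$ and that $m_0$ is not a root of unity. Let $K\subset\{|z|>R\}$ be a closed disc of positive radius. If $m$ is close enough to $m_0$ and $|m|<1$, then for every $z$ with $0<|z|\le R$ there is $n\ge1$ with $m^{-n}z\in K$.
\end{lemma}

\begin{theorem}[Traps give interior points]\label{thm:trap}
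Suppose that an $A$-chart at $\lambda_0$ has a trap, and that $m_0=m(\lambda_0)$ is not a root of unity. Then every parameter close enough to $\lambda_0$ with $|m|<1$ lies in $\PP$. In particular, $\lambda_0\in\overline{\PP^\circ}$.
\end{theorem}
\begin{proof}
We use $m$ as the parameter, indicate it by a subscript, and put $y(m)=Y_m^{-1}(\infty)$. By the definition of a trap, there are constants $0<\kappa<R<R'<C$, a radius $0<r<R$, and an open disc $N$ centered at $m_0$ such that
\begin{equation}\label{eq:bounds}
\kappa<|y(m)|<R,\qquad R'<|X_m(z)|<C\qquad\text{for } m\in N,\ |z|\le r .
\end{equation}
Fix $0<\epsilon<r$ with $C\sqrt{\epsilon/R}\le r/2$. Choose a closed disc $K$ of positive radius inside $X_{m_0}(\{0<|z|<\epsilon\})$. By \eqref{eq:bounds}, $K\subset\{|z|>R'\}$. After shrinking $N$ we have
$$
X_m^{-1}(K)\subset\{0<|z|<\epsilon\}\qquad\text{for } m\in N .
$$
Finally, fix $m_1\in N$ with $|m_1|<1$. Let $m_*\in N$ be close to $m_0$, with $|m_1|<|m_*|<1$. We will show that $m_*\in\PP$.

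\emph{Step 1: an infinite word at $m_*$.} Put $z_0=y(m_*)$. Using Lemma \ref{lem:spiral}, choose recursively $n_i\ge1$ and $z_i$ such that
$$
m_*^{-n_i}z_{i-1}\in K,\qquad z_i=X_{m_*}^{-1}(m_*^{-n_i}z_{i-1})\qquad(i\ge1).
$$
The recursion continues because $0<|z_i|<\epsilon<R$ for $i\ge1$. Let $h_{i,m}(z)=m^{n_i}X_m(z)$ be the map of the word $A^{n_i}X$. Then $z_{i-1}=h_{i,m_*}(z_i)$, and
\begin{equation}\label{eq:times}
|m_*|^{n_1}\le R/R',\qquad |m_*|^{n_i}\le\epsilon/R\quad(i\ge2).
\end{equation}
The first inequality forces $n_1\to\infty$ as $m_*\to m_0$. So, if $m_*$ is close enough to $m_0$,
\begin{equation}\label{eq:small}
C|m_1|^{n_1}<\kappa .
\end{equation}

\emph{Step 2: varying the parameter.} The set $N_*=\{m\in N:|m|^2<|m_*|\}$ is open and convex. It contains $m_*$ and $m_1$, and it lies in the unit disc. For $m\in N_*$ and $i\ge2$, \eqref{eq:times} gives $|m|^{n_i}\le\sqrt{\epsilon/R}$. Hence $h_{i,m}$ maps $\{|z|\le r\}$ into $\{|z|\le r/2\}$. It follows that the functions
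$$
F_j(m)=h_{1,m}\circ\cdots\circ h_{j,m}(0)
$$
are holomorphic on $N_*$ and satisfy $|F_j(m)|\le C|m|^{n_1}$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic function $F$.

By the Schwarz lemma, each $h_{i,m_*}$ with $i\ge2$ contracts the hyperbolic metric of $\{|z|<r\}$ by a factor of at most $1/2$. We have $z_1=h_{2,m_*}\circ\cdots\circ h_{j,m_*}(z_j)$ with $|z_j|<\epsilon$, and therefore $h_{2,m_*}\circ\cdots\circ h_{j,m_*}(0)\to z_1$. Thus $F(m_*)=z_0=y(m_*)$. On the other hand, $|F(m_1)|<\kappa<|y(m_1)|$ by \eqref{eq:small} and \eqref{eq:bounds}. So $m_*$ is an isolated zero of $F-y$.

\emph{Step 3: finite words.} By the Hurwitz theorem, there are parameters $m$ arbitrarily close to $m_*$ with $F_j(m)=y(m)$ for some $j$. At such a parameter, the word $YA^{n_1}X\cdots A^{n_j}X$ sends $0$ to $\infty$. Lemma \ref{lem:newbands} puts this parameter in $\PP$. As $\PP$ is closed, $m_*\in\PP$.
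\end{proof}

\section{Applying the Method to the Periodic Bands}\label{sec:bands}

\subsection{Existence of Traps}

If there is no trap on either side of a band, we obtain two invariant discs, and these force the parameter onto the lines $L_s$.

\begin{lemma}\label{lem:exist}
Suppose that $S$ has at least two letters. Let $A$ be a word and $s$ a letter. For all but countably many $\lambda_0\in B_A\setminus L_s$, the point $\lambda_0$ is regular, $m(\lambda_0)$ is not a root of unity, and one of the two opposite $A$-charts at $\lambda_0$ has a trap.
\end{lemma}
\begin{proof}
Replace $S$ by a finite subset with at least two letters that contains $s$ and the letters of $A$. There are now countably many words. We discard the points of $B_A$ that are not regular, those where $m$ is a root of unity, those where all the letters have a common fixed point, and those where some $w_{11}$ or $w_{22}$ vanishes. By Lemmas \ref{lem:fixed} and \ref{lem:newbands}, only countably many points are discarded. Let $\lambda_0$ be one of the others, and suppose that neither chart has a trap. All maps below are taken at $\lambda_0$.

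Since $w_{22}\ne0$, we have $w(0)\ne\infty$ and $w^{-1}(\infty)\ne0$ for every word $w$. So the absence of a trap in the first chart means that
$$
r:=\sup_X|X(0)|\le\inf_Y|Y^{-1}(\infty)| .
$$
Neither $0$ nor $\infty$ is a common fixed point, and hence $0<r<\infty$. Let $O$ be the closure of the set of all points $X(0)$. Every word maps $O$ into itself. As $A$ is an irrational rotation, $O$ contains the whole circle $|z|=r$. Therefore $s$ maps this circle into $D=\{|z|\le r\}$. The pole of $s$ is not on the circle, and it is not inside the circle since $|s^{-1}(\infty)|\ge r$. The maximum principle gives $s(D)\subseteq D$.

The same argument in the opposite chart gives $0<r'<\infty$ such that $s$ maps $D'=\{|z|\ge r'\}\cup\{\infty\}$ into itself.

If $r=r'$, then $s$ preserves a circle and each of its sides. It is then conjugate to an element of $\mathrm{PSL}_2(\R)$, so $t_s(\lambda_0)\ge0$. If $r<r'$, then $s$ maps each of the disjoint closed discs $D,D'$ into itself. If $r>r'$, then $s^{-1}$ does the same for the closures of their complements, which are disjoint. In these two cases $s$ is neither loxodromic nor parabolic, because for such a map all orbits, with at most one exception, converge to the same point. Hence $t_s(\lambda_0)\in[0,4]$. In every case $\lambda_0\in L_s$.
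\end{proof}

\subsection{Regular Closedness of \texorpdfstring{$\PP$}{P}}

\begin{theorem}\label{thm:bands}
For every alphabet, $\PP\setminus L\subseteq\overline{\PP^\circ}$. If the alphabet is not collinear, then $\PP=\overline{\PP^\circ}$.
\end{theorem}
\begin{proof}
If $S=\{s\}$, then $\PP=B_s\subset L$ and there is nothing to prove. Otherwise, let $\lambda\in B_A\setminus L$ and choose a letter $s$ with $\lambda\notin L_s$. Every neighborhood of $\lambda$ contains uncountably many points of $B_A\setminus L_s$. By Lemma \ref{lem:exist} and Theorem \ref{thm:trap}, one of them is in $\overline{\PP^\circ}$. Hence $\lambda\in\overline{\PP^\circ}$. Since $L$ is closed, the first claim follows. If $S$ is not collinear, then $L$ has at most one point, and $\PP$ has no isolated points. This gives the second claim.
\end{proof}

\section{Extending Regular Closedness to the Eigenvalues and the Spectrum}\label{sec:extend}

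\subsection{The Limiting Eigenvalue Distribution}

In this subsection $(s_n)_{n\in\Z}$ are the i.i.d.\ letters of either model, their support $S$ has at least two points, and $\mu_\chi=\frac1{2\pi}\Delta\chi$. We will show that
\begin{equation}\label{eq:sandwich}
\PP^\circ\subseteq\supp\mu_\chi\subseteq\PP .
\end{equation}

We use two auxiliary facts. The first collects classical results on random products, and the second is a standard compactness property. Section \ref{sec:aux} gives the details.

\begin{lemma}\label{lem:lepage}
Let $G_1,G_2,\dots$ be i.i.d.\ in $\mathrm{GL}_2(\C)$, with top Lyapunov exponent $\chi$ and with $\E(\|G_1\|^\delta+\|G_1^{-1}\|^\delta)<\infty$ for some $\delta>0$. Suppose that their support contains a loxodromic element and leaves no non-empty finite subset of $\Ch$ invariant. Let $v\in\C^2\setminus\{0\}$.
\begin{enumerate}
\item The sequence $\E\log\|G_1\cdots G_nv\|-n\chi$ is bounded.
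\item The points $[G_1\cdots G_nv]\in\Ch$ converge almost surely, and the law of the limit has no atoms.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:area}
Let $f_n:U\to\Ch$ be holomorphic maps on a disc, with $\int_U|f_n'|^2(1+|f_n|^2)^{-2}$ bounded. Then a subsequence converges, outside a finite set, to a holomorphic map $U\to\Ch$.
\end{lemma}

\begin{lemma}\label{lem:upper}
$\supp\mu_\chi\subseteq\PP$.
\end{lemma}
\begin{proof}
Let $U$ be a disc disjoint from $\PP$. On $U$, every $M_w$ has eigenvalues of different moduli. Writing $\rho$ for the spectral radius, the functions
$$
h_n=\frac1n\Big(\log\rho(M_{s_1\cdots s_n})-\frac12\log|\det M_{s_1\cdots s_n}|\Big)
$$
are therefore positive and harmonic on $U$. Aoun and Sert \cite{AS21} proved that for i.i.d.\ products in $\mathrm{GL}_d(\C)$ with a finite second logarithmic moment, $\frac1n\log\rho$ converges almost surely to the top exponent. So for each $\lambda$, almost surely $h_n(\lambda)\to\chi(\lambda)-\frac12\E\log|pq|$. By Fubini's theorem, there is a sample for which this holds at almost every $\lambda\in U$. By Harnack's theorem, a subsequence of $h_n$ converges locally uniformly to a harmonic function. Thus $\chi$ agrees almost everywhere on $U$ with a harmonic function, and $\mu_\chi(U)=0$.
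\end{proof}

\begin{lemma}\label{lem:lower}
$\PP^\circ\subseteq\supp\mu_\chi$.
\end{lemma}
\begin{proof}
Suppose that $\mu_\chi(U)=0$ for some open disc $U\subset\PP$, so that $\chi$ is harmonic on $U$. We will replace $U$ by a smaller disc several times. Each of these discs still meets a band.

Fix two distinct letters. Shrink $U$ so that it avoids their bands and the values in Lemma \ref{lem:fixed}. Both letters are then loxodromic on $U$, so a finite invariant set would consist of common fixed points, and there are none. Hence Lemma \ref{lem:lepage} applies, for every $\lambda\in U$, both to the matrices $M_{s_n}(\lambda)$ and to their inverses.

\emph{Step 1: the limit points are holomorphic in $\lambda$.} Fix $v\ne0$, and put $v_n=M_{s_1\cdots s_n}v$ and $f_n=[v_n]:U\to\Ch$. The functions $u_n=\E\log\|v_n\|-n\chi$ are continuous on $U$, and they are pointwise bounded by Lemma \ref{lem:lepage}. By Baire's theorem, they are uniformly bounded on a smaller disc. Let $\varphi\ge0$ be a test function supported in that disc and equal to $1$ on a still smaller disc, which becomes the new $U$. Since $\chi$ is harmonic and $\Delta\log\|v_n\|=2|f_n'|^2(1+|f_n|^2)^{-2}$, we get
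$$
2\,\E\int_U\frac{|f_n'|^2}{(1+|f_n|^2)^2}\le\E\int\varphi\,\Delta\log\|v_n\|=\int u_n\,\Delta\varphi\le\text{const}.
$$
By Fatou's lemma, almost surely Lemma \ref{lem:area} applies to some subsequence of $f_n$. By Lemma \ref{lem:lepage} and Fubini's theorem, almost surely the whole sequence $f_n(\lambda)$ converges for almost every $\lambda$. So the limit agrees almost everywhere with a unique holomorphic map $\xi:U\to\Ch$, which depends only on $(s_n)_{n\ge1}$.

The inverse matrices have the exponent $\chi-\E\log|pq|$, which is also harmonic. After shrinking $U$ again, we obtain in the same way a holomorphic map
$$
\eta=\lim_{n\to\infty}[M_{s_0}^{-1}M_{s_{-1}}^{-1}\cdots M_{s_{-n}}^{-1}v],
$$
which depends only on $(s_n)_{n\le0}$.

We regard $\xi$ and $\eta$ as random elements of the Polish space of holomorphic maps $U\to\Ch$. They are measurable because this space injects continuously into the space of measurable maps with convergence in measure. They are independent, and by Lemma \ref{lem:lepage} their laws have no atoms. If $\xi',\eta'$ are the maps attached to the shifted sequence $(s_{n+1})$, then
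\begin{equation}\label{eq:equiv}
\xi=M_{s_1}\xi',\qquad\eta=M_{s_1}\eta' .
\end{equation}

\emph{Step 2: the two maps avoid each other.} Almost surely $\xi\not\equiv\eta$, so the set $Z=\{\lambda\in U:\xi(\lambda)=\eta(\lambda)\}$ is discrete. Hence some disc in $U$ with rational center and radius misses $Z$ with positive probability. By \eqref{eq:equiv}, the set $Z$ is unchanged by the shift. By ergodicity, this disc misses $Z$ almost surely. We take it as the new $U$.

\emph{Step 3: a band gives a contradiction.} Let $\K^+$ and $\K^-$ be the supports of the laws of $\xi$ and $\eta$. Both sets are infinite. By independence, every pair in $\K^+\times\K^-$ is a limit of pairs of maps that agree nowhere. By the Hurwitz theorem, the two maps of such a pair are either identical or agree nowhere. Also, $s_1$ and $\xi'$ are independent, so \eqref{eq:equiv} shows that every letter of $S$ maps $\K^+$ into itself.

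Take a word $A$ whose band has a regular point in $U$, and an $A$-chart at that point. Choose $\xi_0\in\K^+$ and $\eta_0\in\K^-$ which, in the chart, are not identically $0$ or $\infty$. The maps $A^n\xi_0=m^n\xi_0$ belong to $\K^+$. By Lemma \ref{lem:exp} with $f=\eta_0/\xi_0$, for all large $n$ they agree with $\eta_0$ somewhere. So $m^n\xi_0\equiv\eta_0$ for all large $n$, which is impossible because $m$ is not constant.
\end{proof}

This proves \eqref{eq:sandwich}, and two of the main results follow.

\thmdos*
\thmrows*

\begin{proof}[Proof of both theorems]
In each case the alphabet has at least two letters, and the measure in question is $\mu_\chi$. By \eqref{eq:sandwich}, $\supp\mu_\chi$ has the same interior as $\PP$, and it lies between $\overline{\PP^\circ}$ and $\PP$. Now apply Theorem \ref{thm:bands}.
\end{proof}

\begin{remark}
The proof also shows that for a non-collinear law the support is exactly $\PP$.
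\end{remark}

\subsection{The Almost Sure Spectrum}

Now let $\A$ be compact. In terms of the vectors $x_n=(u_n,a_{n-1}u_{n-1})^{\mathsf T}$, the equation $Hu=\lambda u$ becomes $x_{n+1}=T_{(a_n,b_n,c_n)}x_n$, where
$$
T_{(a,b,c)}=c^{-1}M_{(ac,1,b)},\qquad\det T_{(a,b,c)}=a/c .
$$
For a word $w$ over $\A$, let $T_w$ be the corresponding product, and let $B_w$ be the band of the corresponding word in the letters $(ac,1,b)$. If $T_w(\lambda)$ has an eigenvalue of modulus one, then $\lambda\in\Sigma$, as a periodic sequence of coefficients shows.

The complement of $\Sigma$ can be recognized from the eigenvalues of the matrices $T_w$. We derive this from known results in Section \ref{sec:aux}.

\begin{lemma}\label{lem:dichotomy}
We have $\lambda\notin\Sigma$ if and only if there are $k\in\{0,1,2\}$ and $0<\theta<1$ such that every $T_w(\lambda)$ has $k$ eigenvalues of modulus at most $\theta^{|w|}$ and $2-k$ eigenvalues of modulus at least $\theta^{-|w|}$. Every $\lambda\notin\Sigma$ has a neighborhood on which the same $k$ and $\theta$ work.
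\end{lemma}

We call $k$ the \emph{index} of $\lambda$.

\thmspectrum*

\begin{proof}
Let $U$ be an open disc such that $U\setminus\Sigma$ is dense in $U$. It suffices to prove that $U\cap\Sigma=\emptyset$.

\emph{Step 1: the index is constant on $U\setminus\Sigma$.} The eigenvalues $\nu$ of $T_{(a,b,c)}$ are the solutions of $\lambda=b+c\nu+a/\nu$. One of them has modulus one exactly when $\lambda$ is on the ellipse $E=\{b+ce^{i\phi}+ae^{-i\phi}\}$, which is a segment if $|a|=|c|$. The number of eigenvalues in the unit disc is $1$ outside $E$. Inside $E$, it is $2$ if $|a|<|c|$ and $0$ if $|a|>|c|$.

Suppose that the index is not constant on $U\setminus\Sigma$. Then $|a|-|c|$ is non-zero and has the same sign for all triples in $\A$, and $U$ meets both the inside and the outside of each ellipse. For every triple, the points of $U\setminus\Sigma$ with index different from $1$ form a dense subset of the part of $U$ inside $E$. So the infinite set $E\cap U$ does not depend on the triple, and all the ellipses coincide. The ellipse has foci $b\pm2\sqrt{ac}$ and semi-axes $|a|+|c|$ and $\big||a|-|c|\big|$. Hence $b$, $ac$ and $|a|$ are constant on $\A$. By Lemma \ref{lem:degenerate}, $H$ is normal, contrary to our assumption. We denote the constant index by $k$.

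\emph{Step 2: no $T_w(\lambda)$ with $\lambda\in U$ has an eigenvalue of modulus one.} Suppose that $T_A(\lambda_0)$ has one, where $\lambda_0\in U$. If $k=2$, the subharmonic function $\log\rho(T_A)$ is negative on a dense subset of $U$ and vanishes at $\lambda_0$. This contradicts the maximum principle. The case $k=0$ is excluded in the same way, using $T_A^{-1}$. So $k=1$. By continuity, the eigenvalues $\nu_\pm$ of every $T_w$ then satisfy
\begin{equation}\label{eq:split}
|\nu_-|\le1\le|\nu_+|\qquad\text{throughout } U .
\end{equation}
If the eigenvalues of $T_A(\lambda_0)$ had different moduli, they would be holomorphic near $\lambda_0$. By \eqref{eq:split} and the maximum principle, the one of modulus one would be constant, and $\Sigma$ would contain a neighborhood of $\lambda_0$. Therefore $\lambda_0\in B_A$.

By \eqref{eq:split}, at any point $\lambda\in B_w\cap U$ both eigenvalues of $T_w$ have modulus one. This has two consequences: $\lambda\in\Sigma$, and $|\det T_w|=1$. The first shows that $\PP\cap U$ is a non-empty subset of $\Sigma\cap U$, so it has empty interior. By Theorem \ref{thm:bands}, the law is collinear. Since $H$ is not normal, Lemma \ref{lem:degenerate} provides a triple $s\in\A$ with $|\det T_s|\ne1$. Apply Lemma \ref{lem:newbands} at a regular point of $B_A$ in $U$. It shows that $B_{A^ns}$ meets $U$ for large $n$. But $|\det T_{A^ns}|=|\det T_s|\ne1$, which contradicts the second consequence.

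\emph{Step 3: the bounds are uniform.} By Step 2, every $T_w$ has exactly $k$ eigenvalues in the unit disc at every point of $U$. Fix a closed disc $U'\subset U\setminus\Sigma$ on which one value of $\theta$ works in Lemma \ref{lem:dichotomy}. Let $\omega$ be the continuous function on $\overline U$ which is $1$ on $U'$, is $0$ on $\partial U$, and is harmonic in between. It is positive on $U$.

If $k\ge1$, let $\psi_w$ be $|w|^{-1}$ times the logarithm of the largest modulus of an eigenvalue of $T_w$ in the unit disc. This function is harmonic if $k=1$ and subharmonic if $k=2$. It is negative on $U$ and at most $\log\theta$ on $U'$. By the maximum principle, $\psi_w\le\omega\log\theta$ on $U$. If $k\le1$, the same argument applies to $T_w^{-1}$. So at each $\lambda\in U$ the condition of Lemma \ref{lem:dichotomy} holds with $\theta^{\omega(\lambda)}$ in place of $\theta$. Hence $U\cap\Sigma=\emptyset$.
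\end{proof}

\section{Further Questions}\label{sec:questions}

For the matrices $\widetilde J_n$, a collinear law allows both behaviors. With the rows $\pm(1,3,1)$, the matrix is a diagonal matrix of signs times a positive definite matrix, so its eigenvalues are real. With the rows $\pm(1,0,1)$ taken with equal probabilities, the eigenvalues are distributed as in the Feinberg--Zee model, so the support has interior. By our results, the support lies in $L$ exactly when all the bands do. It would be good to have a criterion in terms of single letters.

Theorem \ref{thm:trap} gives an open set on one side of a band, without an estimate of its size. For the potential $\pm iV$, one can ask how the area of $\Sigma$ behaves as $V\to\infty$.

Finally, one can ask for the analogous statements for band matrices of larger width. There, more than two eigenvalues of a transfer matrix may cross the unit circle together, and Lemma \ref{lem:exist} would have to be replaced by a statement about invariant Hermitian forms. We have not treated this case.

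\section{Additional Proofs}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:degenerate}]
Let the common line be $\alpha+\tau\R$ with $|\tau|=1$. The matrix $\tau^{-1}(J_n-\alpha)$ has a real diagonal, and the products of its opposite off-diagonal entries are positive. So it has the characteristic polynomial of a real symmetric matrix. This proves the first part.

Comparing the entries of $HH^*$ and $H^*H$, we find that $H$ is normal if and only if there is a constant $\zeta$ such that, for all $n$,
$$
c_n=\zeta\,\overline{a_n},\qquad(|\zeta|^2-1)\big(|a_{n+1}|^2-|a_n|^2\big)=0,\qquad b_{n+1}-b_n=\zeta\,\overline{(b_{n+1}-b_n)} .
$$
If $|\zeta|\ne1$, this says that $b_n$, $|a_n|$ and $a_nc_n=\zeta|a_n|^2$ are constant. If $\zeta=\tau^2$ with $|\tau|=1$, it says that $|a_n|=|c_n|$, $a_nc_n\in\tau^2(0,\infty)$ and $b_{n+1}-b_n\in\tau\R$. The sequence of triples is almost surely dense in $\A$, so we obtain (I) or (II). Conversely, each of (I) and (II) implies the displayed relations. In case (I), conjugation by a diagonal unitary makes the coefficients constant, so $\Sigma$ is an ellipse or a segment. In case (II), $\tau^{-1}(H-\alpha)$ is self-adjoint.
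\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Choose $e^{i\phi}\in V$ which is neither a zero nor a pole of $f$. On a small closed disc around $i\phi$ we have $e^t\in V$ and $f(e^t)=e^{g(t)}$, with $g$ holomorphic and bounded. Choose integers $j_n$ with $2\pi j_n/n\to\phi$. The functions $t-(g(t)+2\pi ij_n)/n$ converge uniformly to $t-i\phi$. So for large $n$ they have a zero $t$ in the disc, and $m=e^t$ solves the equation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spiral}]
Let $r_0>R$ be the modulus of the center of $K$. Under the rotation by $m_0^{-1}$, the orbit of every point of the circle $|z|=r_0$ enters the interior of $K$. By compactness, there are $J$ and $\epsilon>0$ with the following property: if $|m-m_0|<\epsilon$ and $r_0\le|z'|\le(1+\epsilon)r_0$, then $m^{-j}z'\in K$ for some $0\le j\le J$. If also $(1+\epsilon)^{-1}\le|m|<1$ and $0<|z|\le R$, then the sequence $m^{-n}z$, $n\ge1$, has a term in this annulus.
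\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lepage}]
The hypotheses make the random walk proximal and strongly irreducible. We use the following theorems of Furstenberg and Le Page; see \cite{LeP82,BL85}, and \cite{BQ16} for a treatment that includes complex matrices. There is a unique stationary measure on $\Ch$. It has no atoms, and $\chi$ is the integral against it of $\Phi([v])=\E\log(\|G_1v\|/\|v\|)$. For every small $\epsilon>0$, there are $C$ and $\theta<1$ such that, in the chordal metric,
\begin{equation}\label{eq:contract}
\E\,d(G_1\cdots G_nx,\,G_1\cdots G_ny)^\epsilon\le C\theta^n\qquad\text{for all }x,y\in\Ch .
\end{equation}
Taking $x=[v]$ and $y=G_{n+1}x$, we see that $[G_1\cdots G_nv]$ is almost surely a Cauchy sequence. The law of its limit is stationary, which proves the second part.

For unit vectors $v,v'$ we have $\big|\log\|Gv\|-\log\|Gv'\|\big|\le\log(1+\|G\|\|G^{-1}\|\|v-v'\|)$. By the moment assumption, $\Phi$ is therefore $\epsilon$-H\"older for small $\epsilon$. Integrating \eqref{eq:contract} in $y$ against the stationary measure gives $\E\,\Phi(G_1\cdots G_j[v])=\chi+O(\theta^j)$. The first part follows, since $\E\log\|G_1\cdots G_nv\|-\log\|v\|$ is the sum of these expectations over $0\le j<n$.
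\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:area}]
The integrand is the pull-back of the spherical area, for which $\Ch$ has area $\pi$. Pass to a subsequence along which these measures converge vaguely to a finite measure. All but finitely many points of $U$ have mass less than $\pi/2$ for the limit. Such a point has a neighborhood on which $f_n$ has area less than $\pi/2$ for large $n$. The sequence is normal there. Otherwise Zalcman's lemma would give a non-constant meromorphic function on $\C$ with area at most $\pi/2$, contrary to Picard's theorem. So a subsequence converges locally uniformly outside a finite set. The limit has finite area, and by the great Picard theorem it has no essential singularities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dichotomy}]
The matrices $T$ define a continuous linear cocycle over the shift on $\A^\Z$. By definition, $\lambda\notin\Sigma$ means that this cocycle has no bounded non-zero orbit. The base is compact and chain recurrent, so by the theorem of Sacker--Sell and Selgrade \cite{SS76,Sel75} the cocycle then has an exponential dichotomy. The rank $k$ of the stable bundle is constant, because the shift is transitive. An exponential dichotomy persists, with uniform constants, under a small change of $\lambda$. Evaluating it along periodic orbits gives the bounds on the eigenvalues.

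Conversely, assume these bounds. If $k=2$, we use the theorem of Berger and Wang \cite{BW92}: the joint spectral radius of a bounded set of matrices is $\sup_w\rho(T_w)^{1/|w|}$. It shows that $\|T_w\|\to0$ uniformly as $|w|\to\infty$, so every non-zero orbit is unbounded in the past. The case $k=0$ is symmetric.

If $k=1$, the singular values of every $T_w$ satisfy $\sigma_1\ge\theta^{-|w|}$ and $\sigma_2\le\theta^{|w|}$. By the theorem of Bochi and Gourmelon \cite{BG09}, a uniform exponential gap between singular values implies a dominated splitting. The angle between its two line bundles is bounded below, so the norms of $T_w$ on them are comparable to $\sigma_1$ and $\sigma_2$. Hence every non-zero orbit is unbounded in the future or in the past.
\end{proof}

\end{document}
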